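\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ee}{\varepsilon}
\newcommand{\fff}{\mathcal{F}}
\newcommand{\iii}{\mathcal{I}}
\newcommand{\jjj}{\mathcal{J}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\ppp}{\mathcal{P}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\meg}{\geqslant}
\newcommand{\mik}{\leqslant}
\newcommand{\con}{{}^{\smallfrown}}
\newcommand{\fwd}[2]{\overrightarrow{#1}_{\!#2}}
\newcommand{\bwd}[2]{\overleftarrow{#1}_{\!#2}}

\begin{document}

\title{Large homogeneous sets for filling families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
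A hereditary family $\fff$ of finite subsets of a set $\Gamma$ is $\ee$-filling if every finite $s\subseteq\Gamma$ contains a member
of $\fff$ with at least $\ee|s|$ elements. Fremlin's Problem DU asks how large $\Gamma$ must be to force a subset of cardinality
$\lambda$ all of whose finite subsets lie in $\fff$. We show that large cardinals are not needed for any infinite $\lambda$: in ZFC,
the cardinality $(\lambda^{\aleph_0})^{+5}$ suffices, and for $\lambda=\aleph_0$ already $\aleph_4$ suffices.

Both bounds come from a result on normed spaces. If $\mu^{+4}$ vectors satisfy a lower $\ell_1$-estimate for sums with equal
coefficients, then $\mu$ of them satisfy it, with the same constant, for all nonnegative coefficients.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{Statement of the problem and the main results}

Let $\fff$ be a family of finite subsets of a set $\Gamma$ which is \textit{hereditary}, that is, closed under taking subsets.
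A set $A\subseteq\Gamma$ is \textit{homogeneous} for $\fff$ if all finite subsets of $A$ belong to $\fff$. This paper is about
a density condition on $\fff$ and the homogeneous sets that it produces. Given $0<\ee\mik 1$, the family $\fff$ is called
\textit{$\ee$-filling over $\Gamma$} if every finite $s\subseteq\Gamma$ has a subset $t\in\fff$ with $|t|\meg\ee|s|$.

Following D. H. Fremlin \cite{F}, write $P(\kappa,\lambda)$ for the statement that every $1/2$-filling family over $\kappa$ has
a homogeneous set of cardinality $\lambda$. His \textit{Problem DU} asks for which cardinals $P(\kappa,\lambda)$ is true.
The problem has been studied in Set Theory \cite{AD,Dz,DP} and has applications to Banach spaces and vector integration \cite{APR,DK}.

The Schreier family shows that $P(\aleph_0,\aleph_0)$ is false, and $P(\aleph_1,\aleph_1)$ is false under the Continuum Hypothesis
\cite[1C]{F}. On the positive side, coloring finite sets according to membership in $\fff$ shows that the partition relation
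$\kappa\to(\lambda)^{<\omega}_2$ implies $P(\kappa,\lambda)$; this relation, however, is a large cardinal property. Fremlin also
derived from large cardinals the consistency of $P(\mathfrak{c},\aleph_0)$, where $\mathfrak{c}=2^{\aleph_0}$. For definable
families no such hypothesis is needed, by the following result of P. Dodos and V. Kanellopoulos \cite[Theorem A]{DK}.
\begin{thm} \label{t1}
Every $C$-measurable $\ee$-filling family over the Cantor set has a perfect homogeneous set.
\end{thm}
For arbitrary families, the literature leaves open whether ZFC proves $P(\kappa,\lambda)$ for even one pair of infinite cardinals.
In particular, M. D\v{z}amonja \cite{Dz} records the question whether a \textit{Fremlin cardinal}, that is, a cardinal $\kappa$
satisfying $P(\kappa,\aleph_0)$, has to be a large cardinal.

Our main result settles this for homogeneous sets of every cardinality. By $\mu^{+n}$ we denote the $n$-th successor of a cardinal $\mu$.
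\begin{thm} \label{t2}
Let $0<\ee\mik 1$ and let $\fff$ be an $\ee$-filling family over $\Gamma$.
\begin{enumerate}
\item[(a)] If $\lambda$ is an infinite cardinal and $|\Gamma|\meg(\lambda^{\aleph_0})^{+5}$, then $\fff$ has a homogeneous set
of cardinality $(\lambda^{\aleph_0})^+$.
\item[(b)] More generally, if $\mu$ is an uncountable precaliber of measure algebras and $|\Gamma|\meg\mu^{+4}$, then $\fff$ has
a homogeneous set of cardinality $\mu$.
\item[(c)] If $|\Gamma|\meg\aleph_4$, then $\fff$ has an infinite homogeneous set.
\end{enumerate}
\end{thm}
Precalibers are recalled in \S 2.3. Theorem \ref{t2} is deduced from the following statement, which involves no cardinal arithmetic.
\begin{thm} \label{t3}
Let $\mu$ be an infinite cardinal, let $\ee>0$ and let $(x_\gamma)_{\gamma\in\Gamma}$ be a family in a real normed space with
$|\Gamma|\meg\mu^{+4}$.
\begin{enumerate}
\item[(a)] Suppose that $\|\sum_{\gamma\in s}x_\gamma\|\meg\ee|s|$ for every finite $s\subseteq\Gamma$. Then there is
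$A\subseteq\Gamma$ with $|A|=\mu$ such that
\begin{equation} \label{e1}
\Big\|\sum_{\gamma\in s}w_\gamma x_\gamma\Big\|\meg\ee\sum_{\gamma\in s}|w_\gamma|
\end{equation}
for every finite $s\subseteq A$ and all nonnegative reals $(w_\gamma)_{\gamma\in s}$.
\item[(b)] Suppose that $\|\sum_{\gamma\in s}\pm x_\gamma\|\meg\ee|s|$ for every finite $s\subseteq\Gamma$ and every choice of signs.
Then $A$ can be chosen so that \eqref{e1} holds for all real coefficients.
\end{enumerate}
\end{thm}
Thus, if the family in part (b) is bounded, then it contains a copy of the unit vector basis of $\ell_1(\mu)$.

\subsection{Outline of the argument}

Call a $k$-tuple of indices \textit{bad} for the weights $(1/d_1,...,1/d_k)$ if \eqref{e1} fails for it. Suppose that we had a finite
system of bad tuples in which every index used in the $l$-th position is used there exactly $d_l$ times, and nowhere else.
Adding up the corresponding weighted sums would give a sum with equal coefficients and small norm. Hence no such \textit{regular}
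system exists. The task is to show that sets of tuples which omit a regular system can all be avoided by one long sequence.

For this we use a dichotomy which resembles one in the proof of the density Halpern--L\"{a}uchli Theorem by Dodos, Kanellopoulos and
N. Karagiannis \cite{DKK}. There, a subset of a product is viewed as a family of sections, and one asks whether the sections are
\textit{correlated}, in the sense that their intersections stay large. Correlation that persists under iteration is unfolded into
a tree, while lack of correlation yields negligible sets that can be deleted. Our dichotomy takes place on a successor cardinal,
with ideals in place of densities (Theorem \ref{t9}). A set of tuples either contains every \textit{tree pattern} or is negligible,
and a small family of negligible sets is avoided by an unbounded set.

A tree pattern need not be regular, since the nodes near the root are used far more often than the others. We correct this by
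superposing two tree patterns which branch in opposite orders (Proposition \ref{p7}). Accordingly, we identify $\Gamma$ with the
product $\mu^{+4}\times\mu^{+2}$ and find one tree in each factor.

Several ingredients have well-known ancestors. The recursion in \S 3 resembles the amalgamation constructions of hypergraphs
with large chromatic number \cite{NR}. The reflection argument in \S 4.3 is in the style of the elementary submodel proofs of
partition theorems \cite{BHT}, and its conclusion for pairs is a form of Hajnal's free set theorem \cite{H}. The passage from
weights to a measure is Kelley's \cite{K}.

\subsection{Organization of the paper}

Standard material is collected in \S 2. The finite combinatorics is in \S 3, and the dichotomy for sections is in \S 4.
Theorems \ref{t2} and \ref{t3} are proved in \S 5. Some consequences and the limits of the method are discussed in \S 6.


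\section{Background material}

We work in ZFC; see \cite{J} for the set-theoretic notions that we use. We write $[k]=\{1,...,k\}$.

\subsection{Tuples and sections}

The set of $k$-tuples from a set $X$ is denoted by $X^k$, and $X^0=\{\varnothing\}$. In particular, for an ordinal $\gamma$ the set
$\gamma^k$ consists of the $k$-tuples of ordinals below $\gamma$. The $l$-th entry of $u\in X^k$ is $u(l)$, and $u\con y$ is the
tuple obtained by appending $y$ to $u$. For $R\subseteq X^{k+1}$ and $u\in X^k$, the \textit{section} of $R$ at $u$ is
\[ R(u)=\{y\in X: u\con y\in R\}. \]

\subsection{Elementary chains}

Let $\theta$ be a regular uncountable cardinal, let $\kappa=\theta^+$ and let $\chi$ be a sufficiently large regular cardinal.
Given $W\subseteq H(\chi)$ with $|W|<\theta$, the L\"{o}wenheim--Skolem Theorem provides an increasing continuous chain
$(N_i)_{i<\theta}$ of elementary submodels of $H(\chi)$, each of cardinality less than $\theta$, such that
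$W\cup\{\theta,\kappa\}\subseteq N_0$ and $i,N_i\in N_{i+1}$ for every $i<\theta$. Put $N=\bigcup_{i<\theta}N_i$ and
$\delta=N\cap\kappa$. The following hold.
\begin{enumerate}
\item[(M1)] Every subset of $N$ of cardinality less than $\theta$ is contained in some $N_i$.
\item[(M2)] Every element of $N$ of cardinality at most $\theta$ is a subset of $N$. Consequently, $\delta$ is an ordinal below
$\kappa$, and $\delta^k\subseteq N$ for every $k$.
\item[(M3)] If $Y\in N$ and $\delta\in Y\subseteq\kappa$, then $Y$ is unbounded in $\kappa$.
\end{enumerate}
Property (M1) follows from the regularity of $\theta$, and (M2) from the inclusion $\theta\subseteq N$. For (M3), note that the
supremum of a bounded $Y\in N$ belongs to $N\cap\kappa=\delta$.

\subsection{Precalibers}

An uncountable cardinal $\mu$ is a \textit{precaliber of measure algebras} if the following holds. Whenever $(E_\alpha)_{\alpha<\mu}$
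are events of positive measure in a probability space, there is $T\subseteq\mu$ with $|T|=\mu$ such that
$\bigcap_{\alpha\in t}E_\alpha$ has positive measure for every finite $t\subseteq T$. The next lemma is known (see \cite{AT});
its proof is short, so we include it.
\begin{lem} \label{l4}
For every infinite cardinal $\lambda$, the cardinal $\mu=(\lambda^{\aleph_0})^+$ is a precaliber of measure algebras.
\end{lem}
\begin{proof}
Let $\nu$ denote the measure and let $\Sigma_\alpha$ be the $\sigma$-algebra generated by $\{E_\beta:\beta<\alpha\}$. For every
$\alpha<\mu$ of cofinality $\omega_1$, fix a version $f_\alpha$ of $\mathbb{E}(\mathbf{1}_{E_\alpha}\,|\,\Sigma_\alpha)$ with values
in $[0,1]$. It is $\Sigma_\beta$-measurable for some $\beta<\alpha$. By Fodor's Lemma, a single $\beta$ serves for stationarily many
$\alpha$. There are at most $\lambda^{\aleph_0}$ real $\Sigma_\beta$-measurable functions. Hence there are such a function $f$ and
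a set $T$ of $\mu$ ordinals above $\beta$ with $f_\alpha=f$ for all $\alpha\in T$.

Let $\alpha_1<...<\alpha_n$ be in $T$. Conditioning successively on $\Sigma_{\alpha_n},...,\Sigma_{\alpha_1}$, we get
\[ \nu(E_{\alpha_1}\cap...\cap E_{\alpha_n})=\int f^n\,d\nu. \]
This is positive because $\int f\,d\nu=\nu(E_{\alpha_1})>0$.
\end{proof}


\section{Patterns and tree patterns}

A pattern records which entries coincide in a finite system of tuples.
\begin{defn} \label{d5}
A \emph{$k$-pattern} $P$ consists of a nonempty finite set $E$ and equivalence relations $\sim_1,...,\sim_k$ on $E$. A \emph{copy}
of $P$ in a set $R\subseteq X^k$ is a map $\phi:E\to R$ such that for all $e,f\in E$ and $l,m\in[k]$,
\[ \phi(e)(l)=\phi(f)(m) \ \Leftrightarrow \ l=m \text{ and } e\sim_l f. \]
The \emph{support} of $\phi$ is the set of all entries $\phi(e)(l)$. If $\bfd=(d_1,...,d_k)$ is a tuple of positive integers, then
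$P$ is \emph{$\bfd$-regular} if for each $l\in[k]$ every class of $\sim_l$ has exactly $d_l$ elements.
\end{defn}
The \textit{trivial pattern} is the $0$-pattern on a one-element set. If $P$ and $Q$ are $k$-patterns on the same set, then
$P\wedge Q$ is the $k$-pattern whose $l$-th relation is the intersection of the $l$-th relations of $P$ and $Q$.

Let $P=(E,\sim_1,...,\sim_k)$ be a $k$-pattern and let $d\meg 1$. We define two $(k+1)$-patterns $\fwd{P}{d}$ and $\bwd{P}{d}$
on the set $[d]\times E^d$. Consider two elements $(i,\bfe)$ and $(j,\bff)$ of this set, where $\bfe=(e_1,...,e_d)$ and
$\bff=(f_1,...,f_d)$.
\begin{enumerate}
\item[(i)] For $l\in[k]$, they are $l$-equivalent in $\fwd{P}{d}$ if $i=j$, $e_i\sim_l f_i$, and $e_n=f_n$ for all $n<i$.
\item[(ii)] For $l\in[k]$, they are $l$-equivalent in $\bwd{P}{d}$ if $i=j$, $e_i\sim_l f_i$, and $e_n=f_n$ for all $n>i$.
\item[(iii)] In both patterns, they are $(k+1)$-equivalent if $\bfe=\bff$.
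\end{enumerate}
One may picture $\fwd{P}{d}$ as a tree with a copy of $P$ at every inner node, whose leaves supply the last entries of the tuples.
The map $(i,e_1,...,e_d)\mapsto(d+1-i,e_d,...,e_1)$ is an isomorphism between $\fwd{P}{d}$ and $\bwd{P}{d}$.
\begin{defn} \label{d6}
A \emph{tree pattern} is a pattern obtained from the trivial one by finitely many operations of the form $P\mapsto\fwd{P}{d}$
or $P\mapsto\bwd{P}{d}$.
\end{defn}
\begin{prop} \label{p7}
For every tuple $\bfd=(d_1,...,d_k)$ of positive integers there are tree $k$-patterns $P$ and $Q$ on the same set such that
$P\wedge Q$ is $\bfd$-regular.
\end{prop}
\begin{proof}
We use induction on $k$, starting from the trivial pattern. Let $P$ and $Q$ be tree $k$-patterns on $E$ such that $P\wedge Q$ is
$(d_1,...,d_k)$-regular, and let $d\meg 1$. We compute the classes of a given $(i,\bfe)$ in $\fwd{P}{d}\wedge\bwd{Q}{d}$.

Let $l\in[k]$. By (i) and (ii), the $l$-th class consists of the pairs $(i,\bff)$ such that $f_n=e_n$ for all $n\neq i$ and $f_i$
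is $l$-equivalent to $e_i$ in $P\wedge Q$. There are $d_l$ such pairs. By (iii), the $(k+1)$-th class is $[d]\times\{\bfe\}$.
So the pattern $\fwd{P}{d}\wedge\bwd{Q}{d}$ is $(d_1,...,d_k,d)$-regular.
\end{proof}


\section{Correlated sections}

Throughout this section, $\theta$ is a regular uncountable cardinal and $\kappa=\theta^+$.

\subsection{Definitions and statement of the main result}

By recursion on $k$ we define a family $\iii_k$ of subsets of $\kappa^k$. The only member of $\iii_0$ is the empty set.
\begin{defn} \label{d8}
Suppose that $\iii_k$ has been defined, and let $R\subseteq\kappa^{k+1}$ and $Y\subseteq\kappa$. We say that $R$ is
\emph{$0$-correlated on $Y$} if $Y$ is unbounded in $\kappa$. We say that $R$ is \emph{$(n+1)$-correlated on $Y$} if
\begin{equation} \label{e2}
\big\{u\in\kappa^k: R \text{ is $n$-correlated on } Y\cap R(u)\big\}\notin\iii_k.
\end{equation}
The set $R$ is \emph{sparse} if there is $n<\omega$ such that $R$ is not $n$-correlated on $\kappa$. Finally, $\iii_{k+1}$ consists
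of the subsets of $\kappa^{k+1}$ that are covered by fewer than $\theta$ sparse subsets of $\kappa^{k+1}$.
\end{defn}
Each $\iii_k$ is closed under subsets and, since $\theta$ is regular, under unions of fewer than $\theta$ sets. The dichotomy
announced in \S 1.2 reads as follows.
\begin{thm} \label{t9}
The families $\iii_k$ have the following properties.
\begin{enumerate}
\item[(a)] Let $R\subseteq\kappa^k$ with $R\notin\iii_k$, and let $Z\subseteq\kappa$ be finite. Then every tree $k$-pattern has
a copy in $R$ whose support is disjoint from $Z$.
\item[(b)] Let $\ppp\subseteq\bigcup_{k\meg 1}\iii_k$ with $|\ppp|<\theta$. Then there is an unbounded set $S\subseteq\kappa$ such
that no strictly increasing tuple of elements of $S$ belongs to a member of $\ppp$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{t9}(a)}

We argue by induction on $k$. If $k=0$, then $R=\{\varnothing\}$ and the claim is trivial. Assume the result for $k$. Let $P$ be a
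tree $k$-pattern on $E$, let $d\meg 1$ and let $R\subseteq\kappa^{k+1}$ with $R\notin\iii_{k+1}$. Since $\fwd{P}{d}$ and $\bwd{P}{d}$
are isomorphic, it is enough to find a copy of $\fwd{P}{d}$.

For every sequence $\sigma$ from $E$ of length $|\sigma|\mik d$ we choose a set $Y_\sigma\subseteq\kappa$ on which $R$ is
$(d-|\sigma|)$-correlated. The set $R$ is not sparse, so we may start with $Y_\varnothing=\kappa$. We then treat the sequences
of length less than $d$ one at a time, shorter ones first. When $\sigma$ is treated, we know from \eqref{e2} that
\[ U_\sigma=\big\{u\in\kappa^k: R \text{ is $(d-|\sigma|-1)$-correlated on } Y_\sigma\cap R(u)\big\}\notin\iii_k. \]
The induction hypothesis gives a copy $\phi_\sigma$ of $P$ in $U_\sigma$ whose support is disjoint from $Z$ and from the supports
of all copies chosen earlier. For every $e\in E$ we put
\[ Y_{\sigma\con e}=Y_\sigma\cap R\big(\phi_\sigma(e)\big). \]

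At the end, the set $Y_\bfe$ is unbounded for every $\bfe\in E^d$. So we may pick pairwise distinct points $y_\bfe\in Y_\bfe$
outside $Z$ and outside all the supports. For $(i,\bfe)\in[d]\times E^d$ define
\[ \phi(i,\bfe)=\phi_{(e_1,...,e_{i-1})}(e_i)\con y_\bfe. \]
Since $y_\bfe\in Y_{(e_1,...,e_i)}$, this tuple belongs to $R$.

The supports of the maps $\phi_\sigma$ are pairwise disjoint. Hence, for $l,m\in[k]$, we have $\phi(i,\bfe)(l)=\phi(j,\bff)(m)$
exactly when $(e_1,...,e_{i-1})=(f_1,...,f_{j-1})$, $l=m$ and $e_i\sim_l f_j$. This is condition (i) of \S 3. The last entries
of $\phi(i,\bfe)$ and $\phi(j,\bff)$ agree exactly when $\bfe=\bff$, and a last entry never occurs in another position.
Thus $\phi$ is a copy of $\fwd{P}{d}$ in $R$ whose support avoids $Z$. \qed

\subsection{Proof of Theorem \ref{t9}(b)}

After replacing each member of $\ppp$ by sparse sets that cover it, we may assume that $\ppp$ consists of sparse sets. Take
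$(N_i)_{i<\theta}$, $N$ and $\delta$ as in \S 2.2, so that $N_0$ contains the sequence $(\iii_k)_{k<\omega}$ and every member
of $\ppp$. The notions in Definition \ref{d8} are definable in $H(\chi)$ from parameters in $N_0$.

\subsection*{Step 1: removing the last coordinate}

We first show that a sparse set has a negligible trace at $\delta$.
\begin{claim} \label{c10}
Let $R\in N$ be a sparse subset of $\kappa^{k+1}$. Then there is $R'\in\iii_k\cap N$ which contains every $u\in\delta^k$ with
$u\con\delta\in R$.
\end{claim}
\begin{proof}
Let $n$ be the least integer for which there is $Y\in N$ such that $\delta\in Y\subseteq\kappa$ and $R$ is not $n$-correlated
on $Y$. Such an integer exists, because $R$ is sparse and $\kappa\in N$. By (M3) we have $n\meg 1$. Fix a corresponding $Y$ and put
\[ R'=\big\{u\in\kappa^k: R \text{ is $(n-1)$-correlated on } Y\cap R(u)\big\}. \]
Then $R'\in N$ by elementarity, and $R'\in\iii_k$ by \eqref{e2}.

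Suppose that $u\in\delta^k$ and $u\con\delta\in R$. By (M2), the set $Y\cap R(u)$ belongs to $N$, and it contains $\delta$.
By the minimality of $n$, the set $R$ is $(n-1)$-correlated on $Y\cap R(u)$. Hence $u\in R'$.
\end{proof}

\subsection*{Step 2: a closed system of forbidden sets}

Fix $R'$ as in Claim \ref{c10} for every sparse $R\subseteq\kappa^{k+1}$ in $N$. If $k=0$, then $R'$ is empty. If $k\meg 1$, then
by elementarity $N$ contains a cover of $R'$ by fewer than $\theta$ sparse subsets of $\kappa^k$. By (M2), the members of this
cover belong to $N$.

Using (M1) and the regularity of $\theta$, choose $0=i_0<i_1<...$ below $\theta$ so that, for every sparse $R\in N_{i_n}$, the set
$R'$ is covered by sparse sets belonging to $N_{i_{n+1}}$. Let $i=\sup_n i_n$. Then $i<\theta$ and $N_i=\bigcup_n N_{i_n}$.

Let $G_0=\varnothing$, and for $k\meg 1$ let $G_k$ be the union of all sparse subsets of $\kappa^k$ that belong to $N_i$. Every member
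of $\ppp$ is contained in some $G_k$. Since $N_i\in N$, the sequence $(G_k)_{k<\omega}$ belongs to $N$. By Claim \ref{c10} and the
choice of $i$, the ordinal $\gamma=\delta$ has the following property:
\begin{equation} \label{e3}
\text{for all } k<\omega \text{ and } u\in\gamma^k, \text{ if } u\con\gamma\in G_{k+1}, \text{ then } u\in G_k.
\end{equation}

\subsection*{Step 3: the unbounded set}

Let $S$ be the set of all $\gamma<\kappa$ that satisfy \eqref{e3}. Then $S\in N$ and $\delta\in S$, so $S$ is unbounded by (M3).
Suppose that $\gamma_1<...<\gamma_k$ are in $S$ and $(\gamma_1,...,\gamma_k)\in G_k$. Applying \eqref{e3} to
$\gamma_k,...,\gamma_1$ in turn, we find that the empty tuple belongs to $G_0$, which is impossible. Thus $S$ is as required. \qed


\section{Proofs of Theorems \ref{t2} and \ref{t3}}

\subsection{A selection principle}

We now combine the results of the previous two sections.
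\begin{prop} \label{p11}
Let $\mu$ be an infinite cardinal and let $|\Gamma|\meg\mu^{+4}$. Let $\bbb$ be a family of at most $\mu$ sets with the following
property. For each $B\in\bbb$ there are $k\meg 1$ and a $k$-tuple $\bfd$ of positive integers such that $B\subseteq\Gamma^k$ and
$B$ contains no copy of any $\bfd$-regular pattern. Then there is an injective sequence $(\gamma_\alpha)_{\alpha<\mu}$ in $\Gamma$
such that no tuple $(\gamma_{\alpha_1},...,\gamma_{\alpha_k})$ with $\alpha_1<...<\alpha_k$ belongs to a member of $\bbb$.
\end{prop}
\begin{proof}
We may assume that $\Gamma=\mu^{+4}\times\mu^{+2}$. We use Definition \ref{d8} twice. Let $\iii_k$ be the families obtained for
$\theta=\mu^+$ and $\kappa=\mu^{+2}$, and let $\jjj_k$ be those obtained for $\theta=\mu^{+3}$ and $\kappa=\mu^{+4}$.
For $a\in(\mu^{+4})^k$ and $b\in(\mu^{+2})^k$, let $\langle a,b\rangle\in\Gamma^k$ be the tuple whose $l$-th entry is
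$(a(l),b(l))$. For $B\in\bbb$ with $B\subseteq\Gamma^k$ put
\[ B_a=\big\{b\in(\mu^{+2})^k:\langle a,b\rangle\in B\big\} \quad\text{and}\quad
B^*=\big\{a\in(\mu^{+4})^k: B_a\notin\iii_k\big\}. \]

We claim that $B^*\in\jjj_k$. Suppose not. Let $\bfd$ be the tuple associated with $B$, and let $P$ and $Q$ be the tree patterns,
on a set $E$, given by Proposition \ref{p7}. By Theorem \ref{t9}(a), for every $a\in B^*$ there is a copy $\psi_a$ of $Q$ in $B_a$.
There are only $\mu^{+2}$ maps from $E$ to $(\mu^{+2})^k$, and $\jjj_k$ is closed under unions of $\mu^{+2}$ sets. Hence there is
a map $\psi$ such that
\[ \{a\in B^*:\psi_a=\psi\}\notin\jjj_k. \]
By Theorem \ref{t9}(a) again, this set contains a copy $\phi$ of $P$. For every $e\in E$ we have $\psi(e)\in B_{\phi(e)}$, that is,
$\langle\phi(e),\psi(e)\rangle\in B$. Two ordered pairs are equal exactly when both of their coordinates are equal. Therefore
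$e\mapsto\langle\phi(e),\psi(e)\rangle$ is a copy of $P\wedge Q$ in $B$. Since $P\wedge Q$ is $\bfd$-regular, this is a
contradiction, and the claim follows.

Apply Theorem \ref{t9}(b) on $\mu^{+4}$ to the family $\{B^*:B\in\bbb\}$, and take a strictly increasing sequence
$(\eta_\alpha)_{\alpha<\mu}$ in the resulting set. Then $B_a\in\iii_k$ whenever $B\in\bbb$, $B\subseteq\Gamma^k$ and
$a=(\eta_{\alpha_1},...,\eta_{\alpha_k})$ with $\alpha_1<...<\alpha_k$. There are at most $\mu$ such sets $B_a$. So Theorem
\ref{t9}(b), applied this time on $\mu^{+2}$, yields a strictly increasing sequence $(\xi_\alpha)_{\alpha<\mu}$ none of whose
increasing tuples lies in any of them. The points $\gamma_\alpha=(\eta_\alpha,\xi_\alpha)$ are as required.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

Let $\bfd=(d_1,...,d_k)$ be a tuple of positive integers, where $k\meg 1$, and let $\tau=(\tau_1,...,\tau_k)$ be a tuple of signs.
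In part (a) we consider only $\tau=(1,...,1)$. Put
\[ B(\bfd,\tau)=\Big\{u\in\Gamma^k: \Big\|\sum_{l=1}^k\frac{\tau_l}{d_l}\,x_{u(l)}\Big\|<\ee\sum_{l=1}^k\frac{1}{d_l}\Big\}. \]
Suppose that $\phi:E\to B(\bfd,\tau)$ is a copy of a $\bfd$-regular pattern. The sets $H_l=\{\phi(e)(l):e\in E\}$, for $l\in[k]$,
are pairwise disjoint. Each element of $H_l$ equals $\phi(e)(l)$ for exactly $d_l$ elements $e$, and so $|H_l|=|E|/d_l$.
The hypothesis of the theorem and the triangle inequality give
\[ \ee\sum_{l=1}^k|H_l| \mik \Big\|\sum_{l=1}^k\tau_l\sum_{\gamma\in H_l}x_\gamma\Big\|
= \Big\|\sum_{e\in E}\sum_{l=1}^k\frac{\tau_l}{d_l}\,x_{\phi(e)(l)}\Big\| < \ee\sum_{l=1}^k\frac{|E|}{d_l}. \]
The two ends are equal, so no such copy exists.

Thus Proposition \ref{p11} applies to the countable family of all the sets $B(\bfd,\tau)$. Let $A$ be the range of the resulting
sequence. Every tuple of positive rationals is proportional to a tuple of the form $(1/d_1,...,1/d_k)$. Hence \eqref{e1} holds
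on $A$ for positive rational coefficients in part (a), and for nonzero rational coefficients in part (b). The general case
follows by continuity. \qed

\subsection{Proof of Theorem \ref{t2}}

Part (a) follows from part (b) and Lemma \ref{l4}. We prove parts (b) and (c) together, taking $\mu=\aleph_0$ in part (c).

\subsection*{Step 1: filling with weights}

The family $\fff$ contains all singletons, so
\[ \|v\|=\sup_{t\in\fff}\sum_{\gamma\in t}|v(\gamma)| \]
defines a norm on the finitely supported real functions on $\Gamma$. Since $\fff$ is $\ee$-filling, the unit vectors satisfy the
hypothesis of Theorem \ref{t3}(a). We obtain $A\subseteq\Gamma$ with $|A|=\mu$ having the following property. For every finite
$s\subseteq A$ and all nonnegative reals $(w_\gamma)_{\gamma\in s}$, there is $t\in\fff$ with $t\subseteq s$ and
\begin{equation} \label{e4}
\sum_{\gamma\in t}w_\gamma\meg\ee\sum_{\gamma\in s}w_\gamma.
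\end{equation}

\subsection*{Step 2: a measure on the homogeneous sets}

Let $K$ be the set of all homogeneous subsets of $A$. It is a closed subspace of $\{0,1\}^A$, and it contains every member of $\fff$
that is a subset of $A$. For $\gamma\in A$ consider the clopen set $E_\gamma=\{C\in K:\gamma\in C\}$.

Let $s\subseteq A$ be finite and nonempty. By \eqref{e4} and the minimax theorem, there is a probability measure on the finite set
$\{t\in\fff:t\subseteq s\}$ which gives measure at least $\ee$ to $E_\gamma$ for every $\gamma\in s$. The Radon probability measures
on $K$ form a weak$^*$ compact set. Hence one of them, say $\nu$, satisfies $\nu(E_\gamma)\meg\ee$ for all $\gamma\in A$.

\subsection*{Step 3: the homogeneous set}

In part (c) the set $A$ is countably infinite. The points of $K$ that lie in infinitely many $E_\gamma$ form a set of measure at
least $\ee$, and each such point is an infinite homogeneous set.

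In part (b) there is $T\subseteq A$ with $|T|=\mu$ such that $\bigcap_{\gamma\in t}E_\gamma\neq\varnothing$ for every finite
$t\subseteq T$. Each such $t$ is then contained in a homogeneous set, and so $t\in\fff$. Thus $T$ is homogeneous. \qed


\section{Comments}

By Theorem \ref{t2}(c), the statement $P(\mathfrak{c},\aleph_0)$ holds whenever $\mathfrak{c}\meg\aleph_4$, so its consistency
requires no large cardinals. Under Martin's Axiom for $\aleph_1$ dense sets, $\aleph_1$ is a precaliber of measure algebras, and
Theorem \ref{t2}(b) gives $P(\aleph_5,\aleph_1)$. In particular, $P(\mathfrak{c},\aleph_1)$ is also consistent relative to ZFC.

The linear growth in the definition of a filling family cannot be relaxed. Let $f$ satisfy $0<f(n)\mik n$ and $f(n)/n\to 0$.
Fremlin \cite[4B]{F} constructed a hereditary family over $\mathfrak{c}$ with no infinite homogeneous set, such that every
$n$-element set contains a member of size at least $f(n)$ (see also \cite[Example 1]{DK}). Since $\mathfrak{c}$ may exceed
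$\aleph_4$, the corresponding version of Theorem \ref{t2}(c) is not provable. If one asks only that every infinite set contain
arbitrarily large members of the family, then an infinite homogeneous set is guaranteed only from the first $\omega$-Erd\H{o}s
cardinal on \cite{LT}.

Theorem \ref{t3} also has the following consequence for Ces\`{a}ro summability.
\begin{cor} \label{c12}
Let $(x_\gamma)_{\gamma\in\Gamma}$ be a bounded family in a real Banach space, with $|\Gamma|\meg\aleph_4$. Assume that
$(x_{\gamma_n})$ is weakly null for every injective sequence $(\gamma_n)$ in $\Gamma$. Then, for some injective sequence $(\gamma_n)$,
the averages $(x_{\gamma_1}+...+x_{\gamma_p})/p$ tend to $0$ in norm.
\end{cor}
\begin{proof}
Say that a finite set $s\subseteq\Gamma$ is of \textit{order} $n$ if $\|\sum_{\gamma\in s}x_\gamma\|<|s|/n$. Every co-countable
subset of $\Gamma$ contains a set of order $n$. Otherwise Theorem \ref{t3}(a) would give an infinite subfamily all of whose convex
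combinations have norm at least $1/n$, contrary to Mazur's Theorem. Hence there are uncountably many pairwise disjoint sets of order
$n$, and infinitely many of them have the same cardinality $m_n$.

For $n=1,2,...$ in turn, select $nm_{n+1}$ of these sets, disjoint from all sets selected before. List their elements, one set after
another. Suppose that the $p$-th term of the list lies in a set selected at stage $n+1$. Then $p\meg nm_{n+1}$, so this set
contributes at most $(p/n)\sup_\gamma\|x_\gamma\|$ to the norm of the $p$-th partial sum. The preceding sets contribute $o(p)$,
because their orders tend to infinity.
\end{proof}

Finally, we have not determined the least $\kappa$ for which $P(\kappa,\lambda)$ holds. The argument spends two successors on each
of the two tree patterns, and so it gives no information about sets of cardinality less than $\aleph_4$. In particular, the instance
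$P(\aleph_1,\aleph_0)$ of Problem DU is not treated here. We do not know whether $\mu^{+4}$ can be replaced by $\mu^{+3}$ in
Theorem \ref{t3}.


\end{document}
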